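\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Volume with a prescribed boundary metric]
{On the critical values and the infimum of volume for scalar flat metrics with a prescribed boundary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Miao and Tam on the volume of scalar flat metrics with a prescribed boundary metric. The volume comparison for critical points follows from the maximum principle, in every dimension and without convexity. The nonexistence of minimizers follows from an explicit deformation near the boundary, which also shows that the infimum of the volume is zero. Neither the positive mass theorem nor the second variation of the volume is used.
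\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary $\Sigma$. For a metric $\gamma$ on $\Sigma$ and a constant $K$, let $\M^K_\gamma$ be the set of smooth metrics $g$ on $\Omega$ with scalar curvature $R(g)=K$ and $g|_{T\Sigma}=\gamma$. We are interested in the critical values and the infimum of the volume $V(\cdot)$ on this set.

The problem was posed by Miao and Tam \cite{MT}, who were led to it by the volume expansion of large coordinate balls in asymptotically flat manifolds \cite{FST}. Their main theorem is the following. (Numbers of results in \cite{MT} refer to the arXiv version.)

\begin{thm}[{\cite[Theorem 1.1]{MT}}]\label{intro-1}
Let $n=3$ and let $\Sigma$ be connected. Assume that $(\Sigma,\gamma)$ is isometric to a strictly convex surface $\Sigma_0\subset\R^3$, and let $V_0$ be the volume that $\Sigma_0$ encloses.
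\begin{enumerate}
\item[(i)] Every critical point $g$ of $V(\cdot)$ on $\M^0_\gamma$ has $V(g)\ge V_0$, with equality exactly when $(\Omega,g)$ is a round Euclidean ball.
\item[(ii)] $V(\cdot)$ has no minimizer on $\M^0_\gamma$.
\end{enumerate}
\end{thm}

The original proof of (i) uses the inequality of Shi and Tam \cite{ST}, and hence the positive mass theorem. Corvino, Eichmair and Miao \cite[Proposition 2.5 and Lemma 2.6]{CEM} found a simpler proof. They bound the total scalar curvature of $\Sigma$ from below. They then apply the Gauss--Bonnet theorem when $n=3$, or two Aleksandrov--Fenchel inequalities in general.

Most of the work in Theorem \ref{intro-1} lies in (ii), for which we know only the proof in \cite[Theorem 4.4]{MT}. That proof combines (i), the classification of critical Euclidean domains, the second derivative of the scalar curvature, a second variation formula for $V(\cdot)$, and a test tensor that works when $n\le5$. It is written for the case that $\Omega$ is the convex domain itself.

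We prove the two parts independently of each other. Theorem \ref{comparison} and Corollary \ref{no-min} below give the following statement, which contains Theorem \ref{intro-1} and its higher dimensional forms \cite[Theorems 3.3 and 4.4]{MT}.

\begin{thm}\label{intro-2}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] Theorem \ref{intro-1}(i) holds whenever $(\Sigma,\gamma)$ is isometric to a closed connected embedded hypersurface of $\R^n$, convex or not.
\item[(ii)] For all $\Omega$, $\gamma$ and $K$, $V(\cdot)$ has no minimizer on $\M^K_\gamma$. If $K\ge0$ and $\M^K_\gamma$ is nonempty, then $\inf_{\M^K_\gamma}V=0$.
\end{enumerate}
\end{thm}

For (i), we start from the same divergence identity as \cite{CEM}, but use it to get a \emph{pointwise} lower bound for the scalar curvature of $\Sigma$. The comparison then follows by integrating along the normals of $\Sigma_0$. When $n=3$ this is about as long as the argument in \cite{CEM}. The gain is that it needs no isoperimetric or Aleksandrov--Fenchel inequality. The auxiliary function we use, and the maximum principle for it, appear in the work of Baltazar, Batista and Ribeiro \cite{BBR}, who follow Robinson, Shen, and Borghini and Mazzieri. The integration along normals is that of Heintze and Karcher \cite{HK} and Montiel and Ros \cite{MR}.

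The main simplification is in (ii). Wrinkling the boundary inward discards volume and increases area. Once the area is large enough, a thin explicit collar restores the boundary metric without lowering the scalar curvature and without taking back all the discarded volume. A conformal change, which can only shrink the metric, finishes the construction.

The closest earlier construction is the collar of Shi, Wang and Wei \cite[Lemma 2.1]{SWW}. It joins metrics $\gamma_1>\gamma_0$ by solving a parabolic equation, and is attached by smoothing a corner. Our collar needs only an inequality between area elements, and it attaches smoothly. Gaining scalar curvature from a large second normal derivative is a device used by Gromov \cite[\S11.5]{Gr} and by B\"ar and Hanke \cite{BH}. Mantoulidis and Schoen \cite{MS} used Moser's method to control area elements along a collar. Wang \cite{W} recently used oscillations at the boundary to make the total mean curvature unbounded on $\M^0_\gamma$.

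Section \ref{sec-first} derives the critical point equation, so that no result of \cite{MT} is assumed. Section \ref{sec-critical} proves (i). Section \ref{sec-deform}, which can be read on its own, proves (ii) and recovers \cite[Theorem 1.4]{MT} on hyperbolic balls.

\section{The critical point equation}\label{sec-first}

We call $g\in\M^K_\gamma$ a critical point if $\frac{d}{dt}V(g(t))|_{t=0}=0$ for every smooth path $g(t)$ in $\M^K_\gamma$ with $g(0)=g$. The outward unit normal of $\Sigma$ is denoted by $\nu$. The linearized scalar curvature operator and its formal adjoint are
\begin{align*}
Lh&=-\Delta\tr h+\dv\dv h-\la h,\Ric\ra,\\
L^*\lambda&=-(\Delta\lambda)g+\nabla^2\lambda-\lambda\Ric .
\end{align*}
For a function $v$ we have $L(vg)=\tr L^*v=-(n-1)\Delta v-Kv$.

The next result is \cite[Theorem 2.1]{MT}. The proof is a condensed form of theirs, with the implicit function theorem in place of barriers.

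\begin{thm}\label{euler}
Let $g\in\M^K_\gamma$, and suppose that $(n-1)\Delta+K$ has trivial Dirichlet kernel, as is the case when $K\le0$. Then $g$ is a critical point if and only if some smooth function $\lambda$ satisfies
\begin{equation}\label{crit}
L^*\lambda=g\ \text{ in }\Omega,\qquad \lambda=0\ \text{ on }\Sigma .
\end{equation}
\end{thm}

\begin{proof}
The trace of \eqref{crit} is the Dirichlet problem $(n-1)\Delta\lambda+K\lambda=-n$, $\lambda|_\Sigma=0$. Let $\lambda$ be its unique solution. Then $E=L^*\lambda-g$ is trace free, and we must show that $g$ is critical if and only if $E=0$.

Let $k=g'(0)$ for a path in $\M^K_\gamma$, so that $Lk=0$ and $k|_{T\Sigma}=0$. When $\int_\Omega\lambda Lk$ is integrated by parts, the boundary integrand is $(\partial_\nu\lambda)(\tr k-k(\nu,\nu))=0$. Hence $\int_\Omega\la L^*\lambda,k\ra=0$, and
\begin{equation}\label{first}
2\,\frac{d}{dt}V(g(t))\Big|_{t=0}=\int_\Omega\la g,k\ra=-\int_\Omega\la E,k\ra .
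\end{equation}
So $g$ is critical if $E=0$.

Conversely, let $h$ be a smooth symmetric tensor with compact support in the interior. Consider the equation $R(e^w(g+th))=K$ for $w\in C^{2,\alpha}(\Omega)$ with $w|_\Sigma=0$. Its linearization in $w$ at $(t,w)=(0,0)$ is the invertible operator $-(n-1)\Delta-K$. The implicit function theorem and elliptic regularity give a smooth path in $\M^K_\gamma$ with $k=h+w'(0)g$. If $g$ is critical, then \eqref{first} and $\tr E=0$ give $\int_\Omega\la E,h\ra=0$. As $h$ is arbitrary, $E=0$.
\end{proof}

\section{Critical points with zero scalar curvature}\label{sec-critical}

In this section $\Sigma$ is connected. We write $|\Sigma|$ for its area and $R_\gamma$ for its scalar curvature.

\begin{prop}\label{boundary}
Let $g$ be a critical point in $\M^0_\gamma$, and define $r>0$ by $V(g)=r|\Sigma|/n$. Then
\begin{equation}\label{Rgamma}
R_\gamma\ge\frac{(n-1)(n-2)}{r^2}\quad\text{at every point of }\Sigma .
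\end{equation}
If equality holds everywhere, then $(\Omega,g)$ is a Euclidean ball of radius $r$.
\end{prop}

\begin{proof}
Let $f=-(n-1)\lambda$, with $\lambda$ as in \eqref{crit}. Then
\[
\nabla^2f=g+f\Ric,\qquad \Delta f=n,\qquad f|_\Sigma=0,
\]
and $f<0$ in the interior by the maximum principle. Put $P=|\nabla f|^2-2f$. Since $R(g)=0$ and hence $\dv\Ric=0$, we have
\begin{equation}\label{two}
\nabla P=2f\Ric(\nabla f),\qquad \dv\big(\Ric(\nabla f)\big)=f|\Ric|^2 .
\end{equation}
By the first identity, $P=|\nabla f|^2$ is constant on $\Sigma$. As $\int_\Sigma\partial_\nu f=nV(g)$, it follows that $\nabla f=r\nu$ and $P=r^2$ on $\Sigma$. Since $\nabla^2f=g$ there, the second fundamental form of $\Sigma$ is $\gamma/r$. The Gauss equation becomes
\begin{equation}\label{gauss}
R_\gamma=\frac{(n-1)(n-2)}{r^2}-2\Ric(\nu,\nu).
\end{equation}

In the interior, \eqref{two} gives
\[
\Delta P-f^{-1}\la\nabla f,\nabla P\ra=2f^2|\Ric|^2\ge0 .
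\]
By the strong maximum principle, $P$ has no interior maximum unless it is constant. Thus $P\le r^2$ on $\Omega$. On the other hand, at distance $t$ along an inward normal geodesic we have $f=-rt+O(t^2)$, so the first identity in \eqref{two} gives
\[
P=r^2+r^2\Ric(\nu,\nu)\,t^2+O(t^3).
\]
Hence $\Ric(\nu,\nu)\le0$, and \eqref{gauss} yields \eqref{Rgamma}.

Suppose equality holds everywhere. Then $\Ric(\nu,\nu)=0$ on $\Sigma$, and integrating the second identity in \eqref{two} gives $\int_\Omega f|\Ric|^2=0$. So $\Ric=0$, $\nabla^2f=g$ and $P\equiv r^2$.

It is classical that $\Omega$ is then a ball (cf.\ \cite{Re}), and we recall the reason. Let $p$ be a minimum point of $f$. Along a unit speed geodesic $c$ from $p$ we have $\nabla f=tc'(t)$ and $f=(t^2-r^2)/2$. Thus $\exp_p$ is defined on the closed ball of radius $r$. It maps interior to interior and boundary to boundary, and it carries the position vector field to $\nabla f$. Since $\mathcal L_{\nabla f}\,g=2g$, the coefficients of $\exp_p^*g$ are constant along rays, so $\exp_p^*g$ is the Euclidean metric. Therefore $\exp_p$ is a Riemannian covering of $\Omega$. The formula for $f$ shows that $0$ is the only preimage of $p$, so $\exp_p$ is an isometry.
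\end{proof}

\begin{thm}\label{comparison}
Let $g$ be a critical point in $\M^0_\gamma$. Suppose $(\Sigma,\gamma)$ is isometric to an embedded hypersurface $\Sigma_0\subset\R^n$ enclosing volume $V_0$. Then $V(g)\ge V_0$, with equality if and only if $(\Omega,g)$ is a round Euclidean ball.
\end{thm}

\begin{proof}
Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\Sigma_0$ for the outward normal $\nu_0$, and let $\kappa$ be their average. By the Cauchy--Schwarz inequality, the Gauss equation and \eqref{Rgamma},
\begin{equation}\label{kappa}
(n-1)(n-2)\kappa^2\ge\sum_{i\ne j}\kappa_i\kappa_j=R_\gamma\ge\frac{(n-1)(n-2)}{r^2}.
\end{equation}
Now $\Sigma_0$ is connected, and $\kappa>0$ at a point farthest from the origin. So $\kappa\ge1/r$ everywhere.

Each point enclosed by $\Sigma_0$ can be written as $x-t\nu_0(x)$, where $x$ is a nearest point of $\Sigma_0$, and then $1-t\kappa_i(x)\ge0$ for all $i$. For such $(x,t)$ we have $t\le1/\kappa$. Moreover, the Jacobian $\prod_i(1-t\kappa_i)$ of the map $(x,t)\mapsto x-t\nu_0(x)$ is at most $(1-t\kappa)^{n-1}$, by the inequality of arithmetic and geometric means. Hence
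\[
V_0\le\int_{\Sigma_0}\int_0^{1/\kappa}(1-t\kappa)^{n-1}\,dt\,dA
=\frac1n\int_{\Sigma_0}\frac{dA}{\kappa}\le\frac{r|\Sigma|}{n}=V(g).
\]

If $V(g)=V_0$, then $\kappa\equiv1/r$. By \eqref{kappa}, equality holds in \eqref{Rgamma}, so $(\Omega,g)$ is a ball. Conversely, if $(\Omega,g)$ is a ball of radius $\rho$, then $\Sigma_0$ has constant sectional curvature $\rho^{-2}$ and so is a round sphere of radius $\rho$. This is Liebmann's theorem when $n=3$, and it follows from $\kappa_i\kappa_j=\rho^{-2}$ for $i\ne j$ when $n\ge4$. Hence $V(g)=V_0$.
\end{proof}

\section{Deformations that decrease the volume}\label{sec-deform}

In this section $\Sigma$ may be disconnected. We fix a metric $\gamma$ on $\Sigma$ and a metric $g$ on $\Omega$, and we do \emph{not} assume that $g$ induces $\gamma$. The area element of a metric $\sigma$ on $\Sigma$ is written $dA_\sigma$.

We use Moser's theorem \cite{Mo}: if $\mu_0,\mu_1$ are smooth positive densities of equal total mass on a closed connected manifold, then $\phi^*\mu_1=\mu_0$ for some diffeomorphism $\phi$ isotopic to the identity. (Write $\mu_i=\rho_i\,dA$ for some metric, solve $\Delta\psi=\rho_0-\rho_1$, and take the time one map of the vector field $\nabla\psi/((1-t)\rho_0+t\rho_1)$.)

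\begin{lma}\label{wrinkle}
There is an embedding $\iota$ of $\Omega$ into its own interior such that $g_0=(\iota^*g)|_{T\Sigma}$ satisfies $dA_{g_0}>dA_\gamma$ at every point.
\end{lma}

\begin{proof}
The construction is carried out near each component of $\Sigma$ separately, so we may assume that $\Sigma$ is connected. Take a collar $\Sigma\times[0,4]$ with coordinates $(x,z)$ and boundary $\{z=0\}$. Let $\psi$ be a smooth function on $\Sigma$ that equals the first coordinate on some coordinate cube, and put $w_k=2+\sin(k\psi)$. Remove the region $\{z<w_k(x)\}$ from $\Omega$. Sliding along the $z$-lines gives a diffeomorphism $\iota$ from $\Omega$ onto what remains.

On the collar, $g$ is uniformly equivalent to $\gamma+dz^2$. So the area of the new boundary is at least a fixed positive multiple of
\[
\int_\Sigma|dw_k|\,dA_\gamma=k\int_\Sigma|\cos(k\psi)|\,|d\psi|\,dA_\gamma ,
\]
which tends to infinity with $k$. Fix $k$ so that this area is $c\int_\Sigma dA_\gamma$ with $c>1$. By Moser's theorem, a diffeomorphism $\phi$ of $\Sigma$ isotopic to the identity pulls the induced area element back to $c\,dA_\gamma$. Use the isotopy to extend $\phi$ to a diffeomorphism of $\Omega$, and replace $\iota$ by $\iota\circ\phi$.
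\end{proof}

\begin{lma}\label{collar}
If $R(g)\ge K$, there is a metric $\hat g$ on $\Omega$ with
\[
\hat g|_{T\Sigma}=\gamma,\qquad R(\hat g)\ge K,\qquad V(\hat g)<V(g).
\]
\end{lma}

\begin{proof}
Let $\iota$ be as in Lemma \ref{wrinkle}. On the outer side of $\iota(\Sigma)$, use normal coordinates to write $g=dt^2+g_t$ on $\Sigma\times[0,\delta]$. Take $\delta\le1$ so small that this collar lies in the interior of $\Omega$ and $dA_{g_t}>dA_\gamma$ on it.

Let $B_t$ be the $g_t$-self-adjoint endomorphism of $T\Sigma$ with $\gamma=g_t(e^{B_t}\cdot,\cdot)$, and set
\[
G(t,s)=g_t(e^{sB_t}\cdot,\cdot),\qquad 0\le s\le1 .
\]
This is a smooth family of metrics on $\Sigma$ with $G(t,0)=g_t$ and $G(t,1)=\gamma$. For some constant $b>0$,
\begin{equation}\label{trace}
\tr_G\partial_sG=\tr B_t=2\log\frac{dA_\gamma}{dA_{g_t}}\le-b .
\end{equation}

Let $0<\tau\le\delta$, and let $s:[0,\tau]\to[0,1]$ be smooth with $s',s''\ge0$. Consider
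\[
\hat g=dt^2+\sigma_t,\qquad \sigma_t=G(t,s(t)).
\]
The scalar curvature of a metric of this form is
\[
R(\hat g)=R(\sigma_t)-\tr\sigma_t''+\tfrac34|\sigma_t'|^2-\tfrac14(\tr\sigma_t')^2,
\]
with traces and norms taken with respect to $\sigma_t$. By the chain rule,
\[
R(\hat g)=Q_0+Q_1s'+Q_2s'^2-(\tr B_t)s'' .
\]
Here the $Q_i(x,t,s)$ are smooth functions on the compact set $\Sigma\times[0,\delta]\times[0,1]$ that are determined by $G$ alone, and $Q_0(x,t,0)=R(g)$. So there is $C>0$, independent of $\tau$ and of the function $s$, such that
\begin{equation}\label{lower}
R(\hat g)\ge R(g)+bs''-C(s+s'+s'^2).
\end{equation}

Put $a=b/C$, and choose $\tau$ so small that $a(1-2t)/t^2\ge2$ on $(0,\tau]$. Define
\[
s(t)=-a\log\big(1-Ae^{-1/t}\big),\qquad A=(1-e^{-1/a})\,e^{1/\tau}.
\]
Then $s$ is increasing, vanishes to infinite order at $t=0$, and has $s(\tau)=1$. Differentiating twice gives
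\[
as''=\frac{a(1-2t)}{t^2}\,s'+s'^2\ge2s'+s'^2 .
\]
In particular $s$ is convex, so $s\le ts'\le s'$. Thus $as''\ge s+s'+s'^2$, and \eqref{lower} gives $R(\hat g)\ge R(g)\ge K$.

Extend $\hat g$ by $g$ over $\iota(\Omega)$. The result is a smooth metric on
\[
\Omega_\tau=\iota(\Omega)\cup(\Sigma\times[0,\tau]),
\]
and it induces $G(\tau,1)=\gamma$ on the boundary. By \eqref{trace}, its volume element is at most that of $g$. Since $\Omega_\tau$ lies in the interior of $\Omega$, its volume is less than $V(g)$. Finally, pull $\hat g$ back by a diffeomorphism $\Omega\to\Omega_\tau$ that sends $x\in\Sigma$ to $(x,\tau)$, obtained from $\iota$ by stretching a collar.
\end{proof}

\begin{thm}\label{decrease}
If $R(g)\ge K$, then there is $\tilde g\in\M^K_\gamma$ with $V(\tilde g)<V(g)$.
\end{thm}

\begin{proof}
With $\hat g$ as in Lemma \ref{collar}, consider
\begin{equation}\label{conf}
-\frac{4(n-1)}{n-2}\Delta_{\hat g}u+R(\hat g)u=Ku^{\frac{n+2}{n-2}},\qquad u|_\Sigma=1 .
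\end{equation}
For $K=0$ this is a linear Dirichlet problem with nonnegative potential, and its solution satisfies $0\le u\le1$. For general $K$, the constant $0$ is a subsolution and the constant $1$ is a supersolution, so monotone iteration \cite[Theorem 2.3.1]{Sa} gives a classical solution between them. In either case $u>0$ by the strong maximum principle, and $u$ is smooth by elliptic regularity. Then $\tilde g=u^{4/(n-2)}\hat g$ belongs to $\M^K_\gamma$, and $V(\tilde g)\le V(\hat g)<V(g)$.
\end{proof}

\begin{cor}\label{no-min}
$V(\cdot)$ has no minimizer on $\M^K_\gamma$. If $K\ge0$ and $\M^K_\gamma$ is nonempty, then $\inf_{\M^K_\gamma}V=0$.
\end{cor}

\begin{proof}
Let $g\in\M^K_\gamma$. Theorem \ref{decrease} shows that $g$ is not a minimizer. If $K\ge0$ and $0<\epsilon<1$, then $R(\epsilon^2g)\ge K$. Applying the theorem to $\epsilon^2g$ gives an element of $\M^K_\gamma$ with volume less than $\epsilon^nV(g)$.
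\end{proof}

Together with Theorem \ref{comparison}, this proves Theorems \ref{intro-1} and \ref{intro-2}.

\begin{rmk}
Let $\Omega$ be a geodesic ball of any radius in hyperbolic $n$-space, let $\gamma$ be its boundary metric, and let $K=-n(n-1)$. Identify $\Omega$ with a small concentric ball and apply Theorem \ref{decrease} to the metric of that ball. This gives $\inf_{\M^K_\gamma}V=0$, which contains \cite[Theorem 1.4]{MT}.
\end{rmk}

\begin{rmk}
In \cite{MT} the space $\M^0_\gamma$ is given a manifold structure using $W^{k,2}$ metrics with $k>\frac n2+2$, while the critical points and minimizers in Theorems 3.3 and 4.4 there are assumed smooth. Such a critical point is also critical in the sense of Section \ref{sec-first}. There is no minimizer in the Sobolev class either. Indeed, a scalar flat $W^{k,2}$ metric can be approximated in $C^2$ by a smooth metric whose conformal Laplacian still has positive first Dirichlet eigenvalue. For that metric, \eqref{conf} with $K=0$ has a positive solution, so $\Omega$ carries a smooth scalar flat metric. Scaling it and applying Theorem \ref{decrease} shows again that the infimum is zero.
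\end{rmk}

\end{document}
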